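\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\La}{{\rm La}}
\newcommand{\E}{{\rm E}}
\newcommand{\nchn}{\binom{n}{\lfloor n/2\rfloor}}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\begin{document}
\title{A short proof of the Griggs--Lu bound\\ for forbidden incidence posets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $P(G)$ be the vertex--edge incidence poset of a graph $G$, and put
$\theta=1-1/(\chi(G)-1)$. Griggs and Lu proved that a $P(G)$-free family of
subsets of an $n$-set has at most $(1+\sqrt{\theta}+o(1))\nchn$ members. We
give a short proof that examines a single step of a random full chain. It
also replaces $\sqrt\theta$ by $\theta$, so the constant for the crowns
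$\Oh_6$ and $\Oh_{10}$ drops from $1.707\ldots$ to $3/2$. We include short
proofs of their theorems on batons and up-down trees, with smaller second
order terms.
\end{abstract}

\section{Introduction and Results}

A family $\F$ of subsets of $[n]=\{1,\ldots,n\}$ \emph{contains} a poset $H$
if some injection $f\colon H\to\F$ satisfies $f(u)\subseteq f(v)$ whenever
$u\le v$. Otherwise $\F$ is \emph{$H$-free}. We write $\La(n,H)$ for the
maximum size of an $H$-free family, and $\Sigma(n,k)$ for the sum of the $k$
largest binomial coefficients of order $n$. In asymptotic statements $H$ is
fixed and $n\to\infty$.

The subject began with chains. Sperner~\cite{sperner} for $k=2$, and
Erd\H{o}s~\cite{erdos} in general, showed that the $k$-element chain $P_k$
has $\La(n,P_k)=\Sigma(n,k-1)$. Griggs and Lu~\cite{gl} treated three larger
classes. The \emph{baton} $P_k(s,t)$ consists of a chain of $k-2$ elements,
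with $s$ incomparable elements below it and $t$ above it. An \emph{up-down
tree} is a poset of height two whose Hasse diagram is a tree. The
\emph{incidence poset} $P(G)$ of a simple graph $G$ consists of its vertices
and edges, each edge lying above its two ends. Their main theorem says that
if $G$ has an edge, then
\begin{equation}\label{eq:gl}
\La(n,P(G))\le\left(1+\sqrt{1-\frac{1}{\chi(G)-1}}+o(1)\right)\nchn .
\end{equation}
This covers the \emph{crowns} $\Oh_{2k}=P(C_k)$, $k\ge3$.

Bukh~\cite{bukh} found the leading term of $\La(n,H)$ for every poset whose
Hasse diagram is a tree. Lu~\cite{lu} extended the bipartite case of
(\ref{eq:gl}) to posets with a $k$-partite representation, by combining the
method of~\cite{gl} with a hypergraph lemma. His result gives
$\La(n,\Oh_{2k})\sim\nchn$ for odd $k\ge7$. For general $G$ we know of no
proof of (\ref{eq:gl}) other than the original one, and of no better bound.

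Our purpose is to prove (\ref{eq:gl}) simply. This is done, in a stronger
form, in Theorem~\ref{t4}. The other theorems of~\cite{gl} take only a few
more lines, so we prove them too and keep their order.
Table~\ref{tab} compares the constants.

\begin{table}[htbp]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|}
\hline
$H$ & Term of the upper bound & In \cite{gl} & Here\\
\hline
$P_k(s,t)$ & second & $2k(s+t-2)/n$ & $2(s+t-2)/n$\\
Up-down tree, order $t$ & second & $16t/n$ & $4t/n$\\
$\Oh_6$, $\Oh_{10}$ & leading & $1+\sqrt2/2$ & $3/2$\\
$P(G)$ & leading & $1+\sqrt\theta$ & $1+\theta$\\
\hline
\end{tabular}
\caption{Coefficients of $\nchn$, where $\theta=1-1/(\chi(G)-1)$.}
\label{tab}
\end{table}

\begin{theorem}\label{t1}
Let $s,t\ge1$ and $k\ge3$. Then
\[
\La(n,P_k(s,t))\le\Sigma(n,k-1)+\binom{n}{\lfloor\frac{n+k}{2}\rfloor}
\left(\frac{2(s+t-2)}{n}+O(n^{-3/2}\sqrt{\ln n})\right),
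\]
and $\La(n,P_k(s,t))\sim(k-1)\nchn$.
\end{theorem}

\begin{theorem}\label{t2}
Let $T$ be an up-down tree with $t$ elements. For all large $n$,
\[
\nchn\le\La(n,T)\le\left(1+\frac{4t}{n}\right)\nchn .
\]
\end{theorem}

\begin{theorem}\label{t3}
Let $k\ge2$. Then $\La(n,\Oh_{4k})=(1+o(1))\nchn$ and
$\La(n,\Oh_{4k-2})\le(\frac32+o(1))\nchn$.
\end{theorem}

Theorem~\ref{t3} is obtained by taking $G$ to be a cycle in the main result.

\begin{theorem}\label{t4}
Let $G$ be a simple graph with at least one edge. Then
\[
\La(n,P(G))\le\left(2-\frac{1}{\chi(G)-1}+o(1)\right)\nchn .
\]
If $G$ is bipartite, then $\La(n,P(G))=(1+o(1))\nchn$.
\end{theorem}

\noindent{\bf Remarks:}
\begin{enumerate}
\item Theorem~\ref{t4} implies (\ref{eq:gl}), since $\theta\le\sqrt\theta$.
Its proof quotes only a binomial tail bound and the
Erd\H{o}s--Stone--Simonovits theorem, as does the proof in~\cite{gl}.

\item Before they can apply graph theory, Griggs and Lu take a second moment
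along a random chain, count triples to dispose of pairs of sets that are far
apart, and discard sets of small degree. We replace these three stages by one
observation: apart from $O(1/n)$ members on average, the chain meets $\F$
only at the two ends of one distinguished step. This observation comes from
the $\min_r$-partition of Patk\'os~\cite{patkos}, a form of the chain
partition method of Griggs, Li and Lu~\cite{gll}. Patk\'os used it to get the
constant $2$ for induced complete two-level posets; see also~\cite{bmnp}.

What we add is to keep track of the probability $p$ that \emph{both} ends of
the step lie in $\F$, and to prove $p\le\theta+o(1)$. For this we use the
auxiliary graphs $L_S$ and the count of diamonds from~\cite{gl}. The square
root disappears because we compare the edges of $L_S$ with its non-edges.

\item Theorem~\ref{t4} is nearly sharp for large cliques. Let $q$ be a prime
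power and $r=\lceil n/2\rceil$. Ellis, Ivan and Leader~\cite{eil} found a
family of at least $\prod_{j\ge1}(1-q^{-j})\binom nr$ sets of size $r$ with
the following property: there are no disjoint sets $S,X$ with $|S|=r-2$ and
$|X|=q+2$ such that $S\cup Y$ is a member for every pair $Y\subset X$.
Add all $(r-1)$-sets to it. In a copy of $P(K_{q+2})$, the vertices would be
$(r-1)$-sets $A_1,\ldots,A_{q+2}$ whose pairwise unions are distinct members
of size $r$. Every $A_j$ would contain $S=A_1\cap A_2$, since otherwise
$A_1\cup A_j=A_1\cup A_2$. This is the excluded configuration. Hence every
limit point of $\La(n,P(K_{q+2}))/\nchn$ lies between
$2-\frac1q-O(q^{-2})$ and $2-\frac1{q+1}$. Families of this kind were already
applied to a poset of height two by Gerbner and Patk\'os, as reported
in~\cite{tompkins}, and we claim no novelty for the lower bound.
\end{enumerate}

Section 2 contains two lemmas, one on chains and one on graphs. The theorems
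are deduced in Section 3, and Section 4 lists some questions.

\section{Lemmas}

Let $n$ be large and put $w=\frac n2-2\sqrt{n\ln n}$. Call a family
\emph{central} if the sizes of its members lie in $[w,n-w]$. By Hoeffding's
inequality~\cite{hoeffding}, at most $2^{n+1}e^{-2\lambda^2/n}$ subsets of
$[n]$ have size differing from $n/2$ by more than $\lambda$. Since
$2^n\le(n+1)\nchn$, any family becomes central after the removal of
$O(n^{-7})\nchn$ members. So, as in~\cite{gl}, it is enough to bound central
families.

Let $\C$ be a uniformly random full chain from $\emptyset$ to $[n]$. Following
Lubell~\cite{lubell}, put
\[
\mu(S)=\Pr(S\in\C)=\binom{n}{|S|}^{-1},\qquad
\mu(\F)=\sum_{F\in\F}\mu(F)=\E|\F\cap\C| .
\]
Then $|\F|\le\mu(\F)\nchn$. If $F$ belongs to a central family and $S\ne F$
is any set comparable with $F$, then
\begin{equation}\label{eq:step}
\Pr(F\in\C\mid S\in\C)\le 1/w .
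\end{equation}
Indeed, for $S\subsetneq F$ this probability is
$1/\binom{n-|S|}{|F|-|S|}\le1/(n-|S|)\le 1/w$. The other case follows by
taking complements.

The first lemma is a variant of an estimate in~\cite{patkos}.

\begin{lemma}\label{l1}
Let $\F$ be central, and let $\U\subseteq2^{[n]}$ be a family in which each
set has at most $r$ proper supersets in $\F$. Then the expected number of
sets in $\F\cap\C$ lying strictly above some set in $\U\cap\C$ is at most
$r/w$. The same holds with ``subsets'' and ``below''.
\end{lemma}

\noindent{\bf Proof:} Chains that miss $\U$ contribute nothing. Condition on
the event that $S$ is the smallest set in $\U\cap\C$. This event depends only
on the part of $\C$ up to $S$, so the part above $S$ is still uniform. By
(\ref{eq:step}), it passes through each of the at most $r$ proper supersets
of $S$ in $\F$ with probability at most $1/w$. For the second statement take
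complements. \hfill$\square$

\medskip
Now fix a graph $G$ with an edge, and put $\theta=1-1/(\chi(G)-1)$. The
Erd\H{o}s--Stone--Simonovits theorem~\cite{esi,est} says that a $G$-free
graph $L$ on $N$ vertices has $e(L)\le(\theta+o(1))\binom N2$ edges as
$N\to\infty$. Hence, for fixed $\epsilon>0$ and large $n$,
\begin{equation}\label{eq:ess}
2e(L)\le\theta N(N-1)+\epsilon nN\qquad\mbox{whenever } N\le n .
\end{equation}
(For $N\le\epsilon n$ this is trivial, and for $N>\epsilon n$ the theorem
applies.)

\begin{lemma}\label{l2}
Let $\A\cup\B$ be a central $P(G)$-free family. For nonempty
$B\subseteq[n]$, let $d(B)$ be the number of $j\in B$ with
$B\setminus\{j\}\in\A$, and let $x(B)=d(B)/|B|$. Put $x(\emptyset)=0$. Then
\[
\sum_{B\in\B}\mu(B)x(B)^2\le
\theta\sum_{B\subseteq[n]}\mu(B)x(B)^2+o(1)\,\mu(\A),
\]
where the term $o(1)$ depends only on $n$ and $G$.
\end{lemma}

\noindent{\bf Proof:} Fix $\epsilon>0$. For an integer $i\in[w,n-w]$, let
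$\A_i$ consist of the $i$-sets in $\A$. In the next two displays, $S$ runs
over $(i-1)$-sets and $B$ over $(i+1)$-sets.

Let $L_S$ be the graph whose $N_S$ vertices are the members of $\A_i$
containing $S$, two of them being adjacent if their union is in $\B$.
Different pairs of vertices have different unions, so a copy of $G$ in $L_S$
would give a copy of $P(G)$ in $\A\cup\B$. Thus $L_S$ is $G$-free.

Two $i$-sets have a union of size $i+1$ exactly when they have an
intersection of size $i-1$. Counting such ordered pairs in $\A_i$ by union
and by intersection gives
\[
\sum_{B}d(B)(d(B)-1)=\sum_S N_S(N_S-1),\qquad
\sum_{B\in\B}d(B)(d(B)-1)=\sum_S 2e(L_S).
\]
Both $\sum_S N_S$ and $\sum_B d(B)$ are at most $n|\A_i|$. So (\ref{eq:ess})
yields
\[
\sum_{B\in\B}d(B)^2\le\theta\sum_B d(B)^2+(\epsilon n^2+n)|\A_i| .
\]
Divide by $(i+1)^2\binom n{i+1}=(i+1)(n-i)\binom ni\ge w^2\binom ni$ and sum
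over $i$. For large $n$ this gives the stated inequality with error at most
$5\epsilon\mu(\A)$. \hfill$\square$

\section{Proofs of theorems}

All the lower bounds come from middle levels: $k-1$ levels contain no poset
of height $k$. We prove the upper bounds. The three proofs do not depend on
one another.

\medskip
\noindent{\bf Proof of Theorem \ref{t1}:} We split the family into parts, a
standard device (see, for example,~\cite{gmt}). The same second order term
appears in~\cite{patkos} for other multilevel posets.

Let $\F$ be central and $P_k(s,t)$-free. Let $\F^-$ consist of the members
with fewer than $s$ proper subsets in $\F$, and $\F^+$ of those with fewer
than $t$ proper supersets in $\F$. Lemma~\ref{l1} with $\U=\F^-$ and with
$\U=\F^+$ gives $\mu(\F^-)\le1+(s-1)/w$ and $\mu(\F^+)\le1+(t-1)/w$. Any chain
contains at most $k-3$ of the remaining members, since $k-2$ of them would
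extend to a baton. Therefore
\[
\mu(\F)\le k-1+(s+t-2)/w .
\]
Let $M=\binom{n}{\lfloor(n+k)/2\rfloor}$, the $k$th largest binomial
coefficient. The quantity $1-M\mu(F)$ is nonnegative on the $k-1$ middle
levels and nonpositive elsewhere. Hence
\[
|\F|-M\mu(\F)=\sum_{F\in\F}(1-M\mu(F))\le\Sigma(n,k-1)-(k-1)M .
\]
So $|\F|\le\Sigma(n,k-1)+M(s+t-2)/w$, and
$1/w=2/n+O(n^{-3/2}\sqrt{\ln n})$. \hfill$\square$

\medskip
\noindent{\bf Proof of Theorem \ref{t2}:} This is the pruning argument
of~\cite{gl}. Deleting pairs instead of sets makes its random bipartition
unnecessary.

Let $\F$ be central and $T$-free. Give each pair $A\subsetneq B$ of members
the weight $\Pr(A,B\in\C)$. Whenever a set $F$ is the lower end of between
$1$ and $t-1$ surviving pairs, delete those pairs. Do the same for upper
ends, and continue as long as possible. Each $F$ causes at most two
deletions, and by (\ref{eq:step}) each of them removes weight at most
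$(t-1)\mu(F)/w$.

Suppose that a pair survives. Map an edge of $T$ to it, and extend the map
one leaf at a time, sending edges to surviving pairs. An element of $T$ is
the lower end of all its edges or the upper end of all its edges. So its
image has at least $t$ partners on the required side, and one of them is
unused. This embeds $T$ in $\F$, a contradiction.

Thus all pairs are deleted. With $X=|\F\cap\C|$, their total weight is
$\E\binom X2$. Since $X\le1+\binom X2$, we get
$\mu(\F)\le1+2(t-1)\mu(\F)/w$, and so $\mu(\F)\le1+4(t-1)/n+o(1/n)$.
\hfill$\square$

\medskip
\noindent{\bf Proof of Theorem \ref{t4}:} Let $G$ have $v$ vertices and $m$
edges, and let $\F$ be central and $P(G)$-free. We may assume $|\F|\ge v$.
Put
\[
\U=\{S\subseteq[n]: \mbox{at least $v$ members of $\F$ are subsets of $S$}\},
\]
and let $\A=\F\setminus\U$ and $\B=\F\cap\U$. The family $\U$ is closed under
taking supersets, and it contains $[n]$ but not $\emptyset$. So $\C$ has
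exactly one step $C^-\subset C^+$ with $C^-\notin\U$ and $C^+\in\U$. Let $p$
be the probability that $C^-$ and $C^+$ both belong to $\F$.

A set outside $\U$ has fewer than $v$ subsets in $\F$. A set in $\U$ has
fewer than $m$ proper supersets in $\F$, since $v$ members lying below $m$
others would contain $P(G)$. By Lemma~\ref{l1}, applied to $\U$ and to
$2^{[n]}\setminus\U$, the expected number of sets in $\F\cap\C$ other than
$C^-$ and $C^+$ is at most $(v+m)/w$. Therefore
\begin{equation}\label{eq:cross}
\mu(\F)\le1+p+o(1).
\end{equation}
It remains to show that $p\le\theta+o(1)$.

Define $x(B)\in[0,1]$ as in Lemma~\ref{l2}. Then $\mu(B)x(B)$ is the
probability that $\C$ steps from a member of $\A$ to $B$. These probabilities
add up to $\mu(\A)$ over all $B$. They add up to $p$ over $B\in\B$, because
only the step $C^-\subset C^+$ can lead from $\A$ to $\B$. Also
$\mu(\A)=O(1)$ by (\ref{eq:cross}). In Lemma~\ref{l2}, move the terms with
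$B\in\B$ to the left and use $x^2\le x$ in the other terms. This gives
\begin{equation}\label{eq:turan}
(1-\theta)\sum_{B\in\B}\mu(B)x(B)^2\le\theta\,(\mu(\A)-p)+o(1).
\end{equation}

If $G$ is bipartite, then $\theta=0$. By the Cauchy--Schwarz inequality and
(\ref{eq:turan}),
\[
p^2\le\mu(\B)\sum_{B\in\B}\mu(B)x(B)^2=o(1).
\]
Otherwise $\theta\ge\frac12$. Then $x\le\theta+(1-\theta)x^2$ on $[0,1]$,
since the difference of the two sides is $(1-x)(\theta-(1-\theta)x)\ge0$. Sum
this over $\B$ with the weights $\mu(B)$, and apply (\ref{eq:turan}) and then
(\ref{eq:cross}):
\[
p\le\theta\mu(\B)+\theta\,(\mu(\A)-p)+o(1)
=\theta\,(\mu(\F)-p)+o(1)\le\theta+o(1).
\]
In both cases $|\F|\le\mu(\F)\nchn\le(1+\theta+o(1))\nchn$. \hfill$\square$

\section{Further research}

Theorem~\ref{t4} is asymptotically sharp for bipartite graphs and nearly
sharp for large cliques. By Lu's theorem it is not sharp for odd cycles of
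length at least $7$. Is it sharp for any graph that is not bipartite? The
first cases to decide are $C_3$ and $C_5$, that is, the crowns $\Oh_6$ and
$\Oh_{10}$.

The proof of (\ref{eq:cross}) uses only that the forbidden poset has height
two. For every such poset, then, a bound on the probability $p$ gives a bound
on $\La(n,H)$. It would be interesting to estimate $p$ when the maximal
elements of $H$ lie above more than two minimal ones. Tur\'an densities of
hypergraphs are the natural candidates to replace $\theta$.

\begin{thebibliography}{99}

\bibitem{bmnp} J. Balogh, R. R. Martin, D. T. Nagy and B. Patk\'os, On
generalized Tur\'an results in height two posets, arXiv:2108.08898.

\bibitem{bukh} B. Bukh, Set families with a forbidden subposet,
{\it Electron. J. Combin.} {\bf 16} (2009), R142.

\bibitem{eil} D. Ellis, M.-R. Ivan and I. Leader, Tur\'an densities for
daisies and hypercubes, {\it Bull. London Math. Soc.} {\bf 56} (2024);
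arXiv:2401.16289.

\bibitem{erdos} P. Erd\H{o}s, On a lemma of Littlewood and Offord,
{\it Bull. Amer. Math. Soc.} {\bf 51} (1945), 898--902.

\bibitem{esi} P. Erd\H{o}s and M. Simonovits, A limit theorem in graph
theory, {\it Studia Sci. Math. Hungar.} {\bf 1} (1966), 51--57.

\bibitem{est} P. Erd\H{o}s and A. H. Stone, On the structure of linear
graphs, {\it Bull. Amer. Math. Soc.} {\bf 52} (1946), 1087--1091.

\bibitem{gll} J. R. Griggs, W.-T. Li and L. Lu, Diamond-free families,
{\it J. Combin. Theory Ser. A} {\bf 119} (2012), 310--322.

\bibitem{gl} J. R. Griggs and L. Lu, On families of subsets with a forbidden
subposet, {\it Combin. Probab. Comput.} {\bf 18} (2009), 731--748;
arXiv:0807.3702.

\bibitem{gmt} D. Gr\'osz, A. Methuku and C. Tompkins, An improvement of the
general bound on the largest family of subsets avoiding a subposet,
arXiv:1408.5783.

\bibitem{hoeffding} W. Hoeffding, Probability inequalities for sums of
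bounded random variables, {\it J. Amer. Statist. Assoc.} {\bf 58} (1963),
13--30.

\bibitem{lu} L. Lu, On crown-free families of subsets,
{\it J. Combin. Theory Ser. A} {\bf 126} (2014); arXiv:1206.6258.

\bibitem{lubell} D. Lubell, A short proof of Sperner's lemma,
{\it J. Combin. Theory} {\bf 1} (1966), 299.

\bibitem{patkos} B. Patk\'os, Induced and non-induced forbidden subposet
problems, {\it Electron. J. Combin.} {\bf 22} (2015); arXiv:1408.0899.

\bibitem{sperner} E. Sperner, Ein Satz \"uber Untermengen einer endlichen
Menge, {\it Math. Z.} {\bf 27} (1928), 544--548.

\bibitem{tompkins} C. Tompkins, An improved lower bound for diamond-free
families, arXiv:2607.09497.

\end{thebibliography}
\end{document}
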